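\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\renewcommand{\MR}{\mathrm{MR}}
\newcommand{\MRb}{\overline{\mathrm{MR}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
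\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Large deviations in critical spaces]{Large Deviations for Stochastic Evolution Equations in Critical Spaces, up to Explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the small-noise large deviation principle (LDP) for quasilinear parabolic stochastic evolution equations in a weighted critical $L^p$-setting in Banach spaces. The critical variational setting is contained as a case with $p=2$. All hypotheses are local: we need neither coercivity, nor a priori estimates, nor global existence, nor a compact embedding. Solutions may explode, and the LDP holds, uniformly in the initial data, on the maximal regularity space with a point added at infinity. It follows that the LDP on the maximal regularity space itself holds if and only if the skeleton equation does not explode. This extends a theorem of Theewis and Veraar and its non-coercive version due to Theewis. We give applications to the 3D Navier--Stokes equations in critical Besov spaces and to reaction-diffusion equations in any dimension, both with gradient noise.
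\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behaviour as $\eps\downarrow0$ of the stochastic evolution equation
\begin{equation}\label{eq:SPDE}
\dd Y^\eps=\big(-A(t,Y^\eps)+\tilde A_\eps(t,Y^\eps)\big)\dd t+\sqrt\eps\,B(t,Y^\eps)\dd W,\qquad Y^\eps(0)=x,
\end{equation}
on an interval $[0,T]$. The drift $A$ is quasilinear and parabolic, $B$ may contain gradient noise, and $\tilde A_\eps$ is a vanishing perturbation, such as zero or an It\^o--Stratonovich correction. The cost of a rare event is computed from the \emph{skeleton equation}
\begin{equation}\label{eq:skeleton}
u'=-A(t,u)+B(t,u)\psi,\qquad u(0)=x,
\end{equation}
in which the noise is replaced by a control $\psi\in L^2(0,T;U)$.

Theewis and Veraar \cite[Th.~2.6]{TV24} proved the LDP on $C([0,T];H)\cap L^2(0,T;V)$ in the critical variational setting of \cite{AV24}, for a Gelfand triple $(V,H,V^*)$ and a coercive pair $(A,B)$. The strongest extension known to us is that of Theewis \cite[Th.~2.8]{Th25}. It remains in an $L^2$-setting in Hilbert spaces, admits more general drifts, and replaces coercivity by three global hypotheses:
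\begin{enumerate}[label=(\Roman*)]
\item the stochastic equation is globally well-posed for all small $\eps$;
\item solutions to \eqref{eq:skeleton} satisfy an a priori bound in terms of $\|\psi\|_{L^2(0,T;U)}$;
\item solutions to the controlled stochastic equations are bounded in probability, uniformly in $\eps$.
\end{enumerate}
The local well-posedness theory reaches much further. Agresti and Veraar \cite{AV22a,AV22b,AV25} developed it in weighted $L^p$-spaces with values in Banach spaces, which is needed for high dimensions, rapidly growing nonlinearities and critical Besov data. The \emph{linear} skeleton equation in that setting is solved in \cite{TV26}. Work on the nonlinear problem is announced there, but we are not aware that it has appeared. For earlier LDPs in Banach spaces, with noise of lower order, see e.g.\ \cite{CR04,Zh10}.

Our main result, Theorem \ref{th:main}, improves on \cite{TV24,Th25} in three respects.
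\begin{itemize}[label=$-$]
\item It holds in the weighted critical $L^p$-setting, $p\in[2,\infty)$, and contains the settings of \cite{TV24,Th25}.
\item It has no global hypothesis. Exploding paths are identified with a point $\partial$ at infinity, and the full LDP holds on the enlarged space. It follows that (II), on the interval considered, is \emph{necessary and sufficient} for the LDP on the original space, while (I) and (III) can be dropped (Corollaries \ref{cor:iff} and \ref{cor:var}). When (II) fails, we obtain the exact exponential rate at which solutions become arbitrarily large.
\item It is uniform over compact sets of initial data. In the variational and the semilinear case it is uniform over bounded sets.
\end{itemize}

Large deviations for explosive diffusions go back to Azencott \cite{Az80}. A point at infinity is used by Hairer and Weber \cite{HW15} for singular equations with additive noise, and \cite[\S10]{GHW} treats local strong solutions of a Navier--Stokes system with additive noise. For uniform LDPs over non-compact sets see \cite{Sa19,ST26}.

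The proof follows the plan of the weak convergence approach \cite{BD00,MSZ21}, as does \cite{TV24}, but the individual steps are different.
\begin{itemize}[label=$-$]
\item Weak continuity of the skeleton map comes from \emph{stochastic} maximal regularity. The linear map from controls to solutions is the Cameron--Martin map of a Gaussian random variable, and such maps are compact \cite{Bo98}.
\item The noise enters the nonlinear problem only through one small linear stochastic convolution. The remaining argument is pathwise and needs no It\^o formula for the norm.
\item For the upper bound we condition on the rare event and use F\"ollmer's drift \cite{Fo85,Le12}. Thus no Yamada--Watanabe theorem is needed, nor uniqueness for \eqref{eq:SPDE}.
\end{itemize}

In Section \ref{sec:appl} we apply the result to the Navier--Stokes equations in dimension $d\geq3$ with bounded measurable transport noise. We also show that a scalar reaction-diffusion equation with transport noise satisfies the LDP for all initial data exactly when an associated controlled ODE does not explode.

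\subsection*{Notation}
All spaces are real, $U$ is a separable Hilbert space and $T>0$ is fixed. We write $\|\psi\|_2\coloneqq\|\psi\|_{L^2(0,T;U)}$ and $S_K\coloneqq\{\psi:\|\psi\|_2\leq K\}$. For an interval $J$ we let $L^r_\kappa(J;Z)\coloneqq L^r(J,t^\kappa\dd t;Z)$. Functions on a subinterval of $(0,T)$ are extended by zero when they appear under an integral, and we often omit the time variable in the coefficients. A \emph{stochastic basis} is a filtered probability space satisfying the usual conditions, with a $U$-cylindrical Brownian motion $W$ on $[0,T]$. For stochastic integration and the spaces $\gamma(U,X)$ of $\gamma$-radonifying operators, see \cite{NVW15}.

\section{Main result}

\subsection{The critical setting}
Let $X_0,X_1$ be separable UMD Banach spaces of type 2 with $X_1\into X_0$ densely. Fix $p\in[2,\infty)$ and $\kappa\in[0,\frac p2-1)\cup\{0\}$, so that $L^p_\kappa(0,T)\into L^2(0,T)$. Put
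\[
X_\beta\coloneqq[X_0,X_1]_\beta,\qquad X_\Tr\coloneqq(X_0,X_1)_{1-\frac{1+\kappa}p,p},\qquad \gamma\coloneqq\gamma(U,X_{1/2}).
\]
For $t\in(0,T]$, the \emph{maximal regularity space} is
\[
\MR(0,t)\coloneqq C([0,t];X_\Tr)\cap L^p_\kappa(0,t;X_1),\qquad \|u\|_{[t]}\coloneqq\sup_{s\leq t}\|u(s)\|_{\Tr}+\|u\|_{L^p_\kappa(0,t;X_1)}.
\]
The first assumption concerns one reference operator, which does not appear in the equation.

\begin{assumption}\label{ass:lin}
There is an operator $\Lambda\in\calL(X_1,X_0)$ such that $-\Lambda$, with domain $X_1$, generates an analytic $C_0$-semigroup on $X_0$, and the following hold for some constant $C_\Lambda$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item On every stochastic basis and for every progressively measurable $g\in L^p(\Omega;L^p_\kappa(0,T;\gamma))$, the problem $\dd w+\Lambda w\dd t=g\dd W$, $w(0)=0$, has a strong solution with
\[
\|w\|_{L^p(\Omega;\MR(0,T))}\leq C_\Lambda\|g\|_{L^p(\Omega;L^p_\kappa(0,T;\gamma))}.
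\]
\item We are given $m\geq0$, separable Banach spaces $Z_i\into X_0$ and exponents $r_i$ for $0\leq i\leq m$, with $(Z_0,r_0)=(X_0,p)$, with $r_i\in[1,p)$ for $i\geq1$, and with $L^{r_i}_\kappa(0,T)\into L^1(0,T)$. The operator $\V f(t)\coloneqq\int_0^te^{-(t-s)\Lambda}f(s)\dd s$ maps $L^{r_i}_\kappa(0,T;Z_i)$ into $\MR(0,T)$ with norm at most $C_\Lambda$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:coef}
We assume that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A(t,v)=A_0(t,v)v-\sum_{i=0}^mF_i(t,v)$ and $\tilde A_\eps=\sum_{i=0}^m\tilde A_{\eps,i}$. The map $A_0\colon[0,T]\times X_\Tr\to\calL(X_1,X_0)$ is Borel measurable in the strong operator topology. The maps $F_i,\tilde A_{\eps,i}\colon[0,T]\times X_1\to Z_i$ and $B\colon[0,T]\times X_1\to\gamma$ are Borel measurable.
\item For every $z\in C([0,T];X_\Tr)$ there is a constant $M^0_z$ such that for all $t\in(0,T]$ and $f\in L^p_\kappa(0,t;X_0)$, the problem $v'+A_0(\cdot,z)v=f$, $v(0)=0$, has a unique strong solution $v\in\MR(0,t)$, and $\|v\|_{[t]}\leq M_z^0\|f\|_{L^p_\kappa(0,t;X_0)}$.
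\item There is $h\in L^p_\kappa(0,T)$ with $h\geq1$, $\|F_i(t,0)\|_{Z_i}\leq h(t)^{p/r_i}$ and $\|B(t,0)\|_\gamma\leq h(t)$. For all $n,\eta>0$ there are constants $C_n,C_{n,\eta}$ such that, for all $t$ and all $y,y'\in X_\Tr$, $u,v\in X_1$ of $X_\Tr$-norm at most $n$, with $a\coloneqq h(t)+\|u\|_{X_1}+\|v\|_{X_1}$,
\begin{align*}
\|A_0(t,y)\|_{\calL(X_1,X_0)}&\leq C_n,\\
\|A_0(t,y)-A_0(t,y')\|_{\calL(X_1,X_0)}&\leq C_n\|y-y'\|_\Tr,\\
\|F_0(t,u)-F_0(t,v)\|_{X_0}&\leq\eta\|u-v\|_{X_1}+C_{n,\eta}\,a\|u-v\|_\Tr,\\
\|F_i(t,u)-F_i(t,v)\|_{Z_i}&\leq C_n\,a^{\frac p{r_i}-1}\big(\|u-v\|_{X_1}+a\|u-v\|_\Tr\big),\qquad i\geq1,\\
\|B(t,u)-B(t,v)\|_\gamma&\leq C_n\big(\|u-v\|_{X_1}+a\|u-v\|_\Tr\big).
\end{align*}
\item $\|\tilde A_{\eps,i}(t,u)\|_{Z_i}\leq c_n(\eps)(h(t)+\|u\|_{X_1})^{p/r_i}$ whenever $\|u\|_\Tr\leq n$, where $c_n(\eps)\to0$ as $\eps\downarrow0$.
\end{enumerate}
We say that maximal regularity is \emph{locally uniform} if $M^0_z$ can be chosen bounded on bounded subsets of $C([0,T];X_\Tr)$.
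\end{assumption}

Taking $v=0$ in (3), we find a constant $C_n'$ such that for all $u\in\MR(0,t)$ with $\|u\|_{[t]}\leq n$,
\begin{equation}\label{eq:growth}
\|A_0(u)u\|_{L^p_\kappa(0,t;X_0)}+\sum_{i=0}^m\|F_i(u)\|_{L^{r_i}_\kappa(0,t;Z_i)}+\|B(u)\|_{L^p_\kappa(0,t;\gamma)}\leq C_n'.
\end{equation}

The estimates in (3) include the usual critical nonlinearities. For $\beta\in(1-\frac{1+\kappa}p,1]$ let $\theta(\beta)\coloneqq1-\frac{p(1-\beta)}{1+\kappa}\in(0,1]$. For $\mu\geq1$, call $N\colon X_1\to Z$ \emph{$\mu$-(sub)critical} if there are finitely many such $\beta_j$ and $\rho_j\geq0$ for which, whenever $\|u\|_\Tr,\|v\|_\Tr\leq n$,
\begin{equation}\label{eq:crit}
\|N(u)-N(v)\|_Z\leq C_n\sum_j\big(1+\|u\|_{X_{\beta_j}}^{\rho_j}+\|v\|_{X_{\beta_j}}^{\rho_j}\big)\|u-v\|_{X_{\beta_j}},\qquad(1+\rho_j)\theta(\beta_j)\leq\mu.
\end{equation}
For $\mu=1$ this is the condition $\frac{1+\kappa}p\leq\frac{(1+\rho_j)(1-\beta_j)}{\rho_j}$ of \cite{AV25}. By Lemma \ref{lem:crit}, a $\frac p{r_i}$-(sub)critical map satisfies the estimate required of $F_i$, provided that all $\beta_j<1$ if $i=0$. A $1$-(sub)critical map satisfies the estimate required of $B$.

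\begin{remark}\label{rem:Hinfty}
Suppose that $p>2$, that $X_0$ is isomorphic to a closed subspace of an $L^q$-space with $q\in[2,\infty)$, and that $\Lambda$ is invertible with a bounded $H^\infty$-calculus of angle $<\frac\pi2$. Then Assumption \ref{ass:lin} holds with $m=0$; see \cite{NVW12,AV20} for (1) and \cite[Chap.~17]{HNVW} for (2). Assumption \ref{ass:coef}(2) is deterministic maximal regularity. It holds locally uniformly if $A_0$ is a constant operator with maximal $L^p$-regularity. For continuous families of such operators, see \cite{PS01} and \cite[\S17.2]{HNVW}.
\end{remark}

A \emph{path with lifetime} $\sigma\in(0,T]\cup\{\infty\}$ is a function $u$ on $[0,T]\cap[0,\sigma)$ that belongs to $\MR(0,t)$ for every $t>0$ in this set, and satisfies $\|u\|_{[t]}\uparrow\infty$ as $t\uparrow\sigma$ if $\sigma\leq T$. In the latter case we say that $u$ \emph{explodes}. For $n>\|u(0)\|_\Tr$ put
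\[
\tau_n(u)\coloneqq\inf\{t:\|u\|_{[t]}\geq n\}\wedge T.
\]
Since $t\mapsto\|u\|_{[t]}$ is continuous, we have $0<\tau_n(u)<\sigma$ and $\|u\|_{[\tau_n(u)]}\leq n$, with equality if $\tau_n(u)<T$.

\begin{definition}\label{def:sol}
A \emph{solution up to explosion} to \eqref{eq:SPDE} is a progressively measurable process $Y$ on some stochastic basis, which a.s.\ is a path with lifetime, such that for every $n>\|x\|_\Tr$, a.s.\ for all $t\leq\tau_n(Y)$,
\[
Y(t)=x+\int_0^t\big(-A(Y)+\tilde A_\eps(Y)\big)\dd s+\sqrt\eps\int_0^t\one_{[0,\tau_n(Y)]}B(Y)\dd W\quad\text{in }X_0.
\]
\end{definition}

\begin{remark}\label{rem:existence}
Every strong solution in $\MR(0,T)$ is a solution up to explosion. In general we take existence from the known local theory. In the variational setting, with $\tilde A_\eps=0$ and $\eps\leq1$, the maximal solutions of \cite{AV24,BGV} are solutions up to explosion, by the blow-up criteria proved there.

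In Section \ref{sec:appl} we use the following result from \cite{AV22a,AV22b}; see also \cite[Th.~1.1]{AV25}. Let $\tilde A_\eps=0$, $A(v)=A_0v-F(v)$ and $B(v)=B_0v+G(v)$, where $B_0\in\calL(X_1,\gamma)$, and $F\colon X_1\to X_0$ and $G\colon X_1\to\gamma$ are $1$-(sub)critical with all $\beta_j<1$. If $(A_0,\sqrt\eps B_0)$ has stochastic maximal $L^p_\kappa$-regularity, then \eqref{eq:SPDE} has a unique maximal solution, and a.s.\ this solution has no limit in $X_\Tr$ at a finite lifetime. By Assumption \ref{ass:lin} and \eqref{eq:growth}, such a limit exists if $\|Y\|_{[t]}$ stays bounded. So the maximal solution is a solution up to explosion. If $1+A_0$ is as $\Lambda$ in Remark \ref{rem:Hinfty}, the hypothesis on $(A_0,\sqrt\eps B_0)$ holds for all small $\eps$ by perturbation.
\end{remark}

\subsection{Statement of the main result}
Let $\MRb\coloneqq\MR(0,T)\cup\{\partial\}$. Set $\|\partial\|_{[T]}=\|\partial-u\|_{[T]}\coloneqq\infty$ for $u\in\MR(0,T)$, and define
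\[
\nu(u)\coloneqq\frac1{1+\|u\|_{[T]}},\qquad\sd(u,v)\coloneqq\min\big\{\|u-v\|_{[T]},\ \nu(u)+\nu(v)\big\},\qquad\sd(\partial,\partial)\coloneqq0.
\]
This construction is that of \cite{Ma89}. Since $\nu$ is $1$-Lipschitz, $\sd$ is a metric, and $\sd\leq2$. It is complete and separable, it induces the norm topology on the open subset $\MR(0,T)$, and $u_k\to\partial$ if and only if $\|u_k\|_{[T]}\to\infty$. For a path $u$ with lifetime, we let $\hat u\coloneqq\partial$ if $u$ explodes and $\hat u\coloneqq u$ otherwise.

By Theorem \ref{th:skeleton} below, for all $x\in X_\Tr$ and $\psi\in L^2(0,T;U)$ there is a unique path with lifetime $u_x^\psi$ that solves \eqref{eq:skeleton}. Define
\[
I_x(z)\coloneqq\tfrac12\inf\big\{\|\psi\|_2^2:\hat u^\psi_x=z\big\},\qquad z\in\MRb,
\]
with $\inf\varnothing\coloneqq\infty$. Thus $I_x(\partial)$ is the least energy needed to make the skeleton equation explode by time $T$. As usual, the LDP with rate function $I$ means that $I$ has compact sublevel sets, that $\liminf_{\eps\downarrow0}\eps\log\P(\hat Y^\eps\in O)\geq-\inf_OI$ for open sets $O$, and that $\limsup_{\eps\downarrow0}\eps\log\P(\hat Y^\eps\in C)\leq-\inf_CI$ for closed sets $C$.

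\begin{theorem}\label{th:main}
Let Assumptions \ref{ass:lin} and \ref{ass:coef} hold. Let $\X\subset X_\Tr$ be compact, or let $\X$ be bounded and maximal regularity be locally uniform. For $x\in\X$ and $\eps\in(0,\eps_0)$, let $Y_x^\eps$ be any solution up to explosion to \eqref{eq:SPDE}. Then for each $x\in\X$, $(\hat Y_x^\eps)$ satisfies the LDP on $\MRb$ with rate function $I_x$. The LDP is uniform over $\X$: for all $s_0,\delta>0$,
\begin{align}
&\liminf_{\eps\downarrow0}\ \inf_{x\in\X}\ \inf_{z:\,I_x(z)\leq s_0}\Big(\eps\log\P\big(\sd(\hat Y^\eps_x,z)<\delta\big)+I_x(z)\Big)\geq0,\label{eq:lower}\\
&\limsup_{\eps\downarrow0}\ \sup_{x\in\X}\ \sup_{s\in[0,s_0]}\Big(\eps\log\P\big(\sd(\hat Y^\eps_x,\{I_x\leq s\})\geq\delta\big)+s\Big)\leq0.\label{eq:upper}
\end{align}
\end{theorem}

We say that $(Y_x^\eps)$ satisfies the \emph{LDP on $\MR(0,T)$} if there is a function on $\MR(0,T)$ with compact sublevel sets for which the two large deviation bounds hold for open and closed subsets of $\MR(0,T)$, where the upper bound is required for the event $\{\hat Y_x^\eps\in C\cup\{\partial\}\}$. For global solutions this is the ordinary LDP.

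\begin{corollary}\label{cor:iff}
In the situation of Theorem \ref{th:main}, let $x\in\X$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have
\[
\lim_{n\to\infty}\liminf_{\eps\downarrow0}\eps\log\P(\|\hat Y_x^\eps\|_{[T]}>n)=\lim_{n\to\infty}\limsup_{\eps\downarrow0}\eps\log\P(\|\hat Y_x^\eps\|_{[T]}>n)=-I_x(\partial).
\]
In particular, $\limsup_{\eps\downarrow0}\eps\log\P(Y^\eps_x\text{ explodes})\leq-I_x(\partial)$. Moreover, $I_x(\partial)>0$ if and only if the uncontrolled solution $u_x^0$ does not explode.
\item $(Y^\eps_x)$ satisfies the LDP on $\MR(0,T)$ if and only if no $u_x^\psi$ with $\psi\in L^2(0,T;U)$ explodes. In that case the rate function is $I_x$, and $\sup_{\psi\in S_K}\|u_x^\psi\|_{[T]}<\infty$ for every $K$.
\item If $\sup_{x\in\X}\sup_{\psi\in S_K}\|\hat u^\psi_x\|_{[T]}<\infty$ for every $K$, then \eqref{eq:lower} and \eqref{eq:upper} hold with the norm distance in place of $\sd$.
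\end{enumerate}
\end{corollary}

\begin{corollary}[Variational setting]\label{cor:var}
Let $(A,B)$ satisfy the local assumptions \cite[Ass.~2.2]{TV24}, or more generally \cite[Ass.~2.1]{Th25}, which are recalled in Appendix \ref{app}. Let $\tilde A_\eps=0$. Then Theorem \ref{th:main} and Corollary \ref{cor:iff} apply with $\MR(0,T)=C([0,T];H)\cap L^2(0,T;V)$ and any bounded set $\X\subset H$. In particular, hypothesis \textup{(II)} alone gives the LDP on $\MR(0,T)$. If $(A,B)$ is coercive, this LDP is uniform over bounded subsets of $H$ for the norm distance.
\end{corollary}

\begin{example}
Global well-posedness of \eqref{eq:SPDE} is neither sufficient nor necessary for the LDP on $\MR(0,T)$. Our assumptions cover all SDEs with locally Lipschitz coefficients, and two of these show this.

(a) The solution to $\dd Y=\sqrt\eps\,Y^2\dd W$, $Y(0)=1$, is a real continuous local martingale and never explodes. The skeleton is $u(t)=(1-\int_0^t\psi\dd s)^{-1}$, so $I_1(\partial)=\frac1{2T}$, and the LDP on $\MR(0,T)$ fails. This also shows that the bound on the explosion probability in Corollary \ref{cor:iff}(1) need not be an equality.

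(b) In $\mathbb C=\R^2$, let $\dd Y=\sqrt\eps\,(i|Y|^2Y\dd W^1+Y\dd W^2)$, $Y(0)=1$. With $Z(t)\coloneqq2\sqrt\eps\,W^2(t)-\eps t$, It\^o's formula gives $|Y(t)|^2=e^{Z(t)}(1-2\eps\int_0^te^{2Z}\dd s)^{-1/2}$. So $Y$ explodes with positive probability for every $\eps$, and (I) fails. The skeleton satisfies $|u(t)|=\exp\int_0^t\psi_2\dd s$, so the LDP on $\MR(0,T)$ holds.
\end{example}

\section{Well-posedness of the skeleton equation}

Assumptions \ref{ass:lin} and \ref{ass:coef} are in force in this section and the next.

\subsection{Linearized skeleton equation}
For $w\in\MR(0,t)$ define
\[
\cJ w(s)\coloneqq w(s)+\int_0^s\Lambda w(r)\dd r,\qquad s\in[0,t].
\]
We use two standard facts on analytic semigroups. First, $x\mapsto e^{-\cdot\Lambda}x$ is bounded from $X_\Tr$ to $\MR(0,T)$. Second, for $w\in\MR(0,t)$ and $f\in L^1(0,t;X_0)$,
\begin{equation}\label{eq:mild}
\cJ w=x+\int_0^\cdot f\dd r\quad\Longleftrightarrow\quad w=e^{-\cdot\Lambda}x+\V f.
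\end{equation}

The next lemma is an instance of the compactness of the Cameron--Martin embedding \cite{Bo98}. It takes the place of the discretization argument in \cite[\S4.2]{TV24}. For deterministic proofs of related boundedness results, see \cite{TV26}.

\begin{lemma}\label{lem:CM}
Let $g\in L^p_\kappa(0,T;\gamma)$. Then $\K_g\psi\coloneqq\V(g\psi)$ defines a compact operator from $L^2(0,T;U)$ to $\MR(0,T)$, of norm at most $C_\Lambda\|g\|_{L^p_\kappa(0,T;\gamma)}$.
\end{lemma}
\begin{proof}
On any stochastic basis, let $w$ be the solution from Assumption \ref{ass:lin}(1) for the deterministic integrand $g$. The map $\psi\mapsto\xi_\psi\coloneqq\int_0^T(\psi,\mathrm dW)_U$ is an isometry into $L^2(\Omega)$. Hence the Bochner integral $v_\psi\coloneqq\E[\xi_\psi w]$ exists in $\MR(0,T)$, and
\[
\|v_\psi\|_{[T]}\leq\|\psi\|_2\|w\|_{L^2(\Omega;\MR(0,T))}\leq C_\Lambda\|g\|_{L^p_\kappa(0,T;\gamma)}\|\psi\|_2.
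\]
Multiply $\cJ w(t)=\int_0^tg\dd W$ by $\xi_\psi$ and take expectations. Testing with elements of $X_0^*$ and using the It\^o isometry, we obtain $\cJ v_\psi(t)=\int_0^tg\psi\dd s$. Since $g\psi\in L^1(0,T;X_0)$, \eqref{eq:mild} gives $v_\psi=\K_g\psi$.

Choose simple random variables $w_k\to w$ in $L^2(\Omega;\MR(0,T))$. The operators $\psi\mapsto\E[\xi_\psi w_k]$ have finite rank and converge to $\K_g$ in operator norm.
\end{proof}

We pass from $\Lambda$ to $A_0$ by the usual subtraction argument, cf.\ \cite{PV19}.

\begin{lemma}\label{lem:R}
Let $z\in C([0,T];X_\Tr)$ and $w\in\MR(0,t)$. There is a unique $v=\cR_zw\in\MR(0,t)$ with $v+\int_0^\cdot A_0(z)v\dd r=\cJ w$. The linear map $\cR_z$ commutes with restriction to $[0,s]$, and $\|\cR_zw\|_{[s]}\leq M_z\|w\|_{[s]}$ for $s\leq t$. Here $M_z\geq1$ depends only on upper bounds for $M_z^0$ and $\sup\|z\|_\Tr$.
\end{lemma}
\begin{proof}
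The equation says that $y\coloneqq v-w$ solves $y'+A_0(z)y=(\Lambda-A_0(z))w$, $y(0)=0$. Apply Assumption \ref{ass:coef}(2) on $(0,t)$ and on $(0,s)$.
\end{proof}

\subsection{Stability}
We study the skeleton equation with an additional error $w\in\MR(0,T)$. We say that $u\in\MR(0,t)$ \emph{has data $(x,\psi,w)$ on $[0,t]$} if
\begin{equation}\label{eq:data}
u(s)=x+\int_0^s\big(-A(u)+B(u)\psi\big)\dd r+\cJ w(s),\qquad s\in[0,t].
\end{equation}
For $w=0$ this is \eqref{eq:skeleton}. Given $\psi$ and $z\in C([0,T];X_\Tr)$, put
\[
N_z(u)\coloneqq\big(A_0(z)-A_0(u)\big)u+\sum_{i=0}^mF_i(u)+B(u)\psi.
\]
By \eqref{eq:growth}, Assumption \ref{ass:lin}(2) and Lemma \ref{lem:CM}, $\V(\one_JN_z(u))\in\MR(0,T)$ for every interval $J\subset(0,t)$. By \eqref{eq:mild} and Lemma \ref{lem:R}, equation \eqref{eq:data} is equivalent to
\begin{equation}\label{eq:fixed}
u=\cR_z\big(e^{-\cdot\Lambda}x+\V N_z(u)+w\big)\quad\text{on }[0,t].
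\end{equation}

\begin{lemma}\label{lem:nonlin}
For all $n,K,\eta>0$ there are $L,\delta>0$ with the following property. Let $u,v\in\MR(0,t)$ and $z\in C([0,T];X_\Tr)$ have norms at most $n$, let $\psi\in S_K$ and let $J=(s,t)$ with $0\leq s<t$. Put
\[
D\coloneqq N_z(u)-N_z(v),\qquad\omega(J)\coloneqq\int_J\Big(\big(h+\|u\|_{X_1}+\|v\|_{X_1}\big)^pr^\kappa+\|\psi\|_U^2\Big)\dd r.
\]
Then $\|\V(\one_JD)\|_{[T]}\leq L\|u-v\|_{[t]}$. If $\omega(J)\leq\delta$, then
\[
\|\V(\one_JD)\|_{[T]}\leq\Big(\eta+L\sup_J\|z-v\|_\Tr\Big)\|u-v\|_{[t]}.
\]
\end{lemma}
\begin{proof}
Let $a\coloneqq h+\|u\|_{X_1}+\|v\|_{X_1}$, $\alpha\coloneqq\|a\|_{L^p_\kappa(J)}$ and $e\coloneqq\|u-v\|_{[t]}$. We have
\[
D=\big(A_0(z)-A_0(v)\big)(u-v)+\big(A_0(v)-A_0(u)\big)u+\sum_{i=0}^m\big(F_i(u)-F_i(v)\big)+\big(B(u)-B(v)\big)\psi.
\]
Put $\eta'\coloneqq\eta/(2C_\Lambda)$. Assumption \ref{ass:coef}(3) gives
\begin{align*}
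\|(A_0(z)-A_0(v))(u-v)\|_{L^p_\kappa(J;X_0)}&\leq C_n\,e\sup_J\|z-v\|_\Tr,\\
\|(A_0(v)-A_0(u))u\|_{L^p_\kappa(J;X_0)}&\leq C_n\alpha e,\\
\|F_0(u)-F_0(v)\|_{L^p_\kappa(J;X_0)}&\leq(\eta'+C_{n,\eta'}\alpha)e,\\
\|F_i(u)-F_i(v)\|_{L^{r_i}_\kappa(J;Z_i)}&\leq C_n\alpha^{\frac p{r_i}-1}(1+\alpha)e,\qquad i\geq1,\\
\|B(u)-B(v)\|_{L^p_\kappa(J;\gamma)}&\leq C_n(1+\alpha)e.
\end{align*}
In the fourth line we used H\"older's inequality with $\frac1{r_i}=(\frac p{r_i}-1)\frac1p+\frac1p$. Apply Assumption \ref{ass:lin}(2) to the first four terms, and Lemma \ref{lem:CM} with control $\one_J\psi$ to the last. This bounds $\|\V(\one_JD)\|_{[T]}$ by
\[
C_\Lambda\Big(\eta'+C_n\sup_J\|z-v\|_\Tr+(C_n+C_{n,\eta'})\alpha+C_n(1+\alpha)\Big[\sum_{i\geq1}\alpha^{\frac p{r_i}-1}+\|\psi\|_{L^2(J;U)}\Big]\Big)e.
\]
The first claim follows from $\alpha\leq\|h\|_{L^p_\kappa(0,T)}+2n$. The second follows from $\alpha^p+\|\psi\|^2_{L^2(J;U)}=\omega(J)$ and $p>r_i$ for $i\geq1$.
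\end{proof}

We now cut the time interval into pieces on which $\omega$ is small; a similar device is used for linear problems in \cite{TV26}. The equation is never restarted, so the weight causes no difficulty.

\begin{proposition}\label{prop:stab}
Let $\psi\in S_K$. Suppose that $u$ and $v$ have data $(x,\psi,w)$ and $(x,\psi,w')$ on $[0,t]$, with $\|u\|_{[t]},\|v\|_{[t]}\leq n$. Let $z\in C([0,T];X_\Tr)$ have norm at most $n$ and coincide with $v$ on $[0,t]$, and let $M\geq M_z$. Then
\[
\|u-v\|_{[t]}\leq C\|w-w'\|_{[t]},
\]
where $C$ depends only on $n$, $K$, $M$ and the data in the assumptions.
\end{proposition}
\begin{proof}
By \eqref{eq:fixed}, $u-v=\cR_z(\V D+w-w')$. Take $L,\delta$ from Lemma \ref{lem:nonlin} with $\eta=\frac1{2M}$. We have $\omega((0,t))\leq\omega_0\coloneqq(\|h\|_{L^p_\kappa(0,T)}+2n)^p+K^2$. So there is a partition $0=s_0<\dots<s_N=t$ with $N\leq1+\omega_0/\delta$ and $\omega((s_k,s_{k+1}))\leq\delta$ for all $k$.

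Put $e_0\coloneqq0$ and $e_k\coloneqq\|u-v\|_{[s_k]}$ for $k\geq1$. On $(0,s_{k+1})$, write $D=\one_{(0,s_k)}D+\one_{(s_k,s_{k+1})}D$ and apply the two estimates of Lemma \ref{lem:nonlin} to the two parts. Since $z=v$ on $[0,t]$, Lemma \ref{lem:R} yields
\[
e_{k+1}\leq M\big(\|w-w'\|_{[t]}+Le_k\big)+\tfrac12e_{k+1}.
\]
Hence $e_N\leq2M\sum_{k<N}(2ML)^k\|w-w'\|_{[t]}$.
\end{proof}

\subsection{Well-posedness up to explosion}

\begin{theorem}\label{th:skeleton}
For all $x\in X_\Tr$ and $\psi\in L^2(0,T;U)$, there is a unique path with lifetime $u_x^\psi$ that solves \eqref{eq:skeleton} on its interval of definition.
\end{theorem}
\begin{proof}
Two solutions in $\MR(0,t)$ coincide by Proposition \ref{prop:stab}.

\emph{Step 1: continuation.} Let $s\in[0,T)$ and let $v$ be a solution on $[0,s]$; for $s=0$ this means $v(0)=x$. We extend $v$ beyond $s$. Put $z\coloneqq v(\cdot\wedge s)$ and
\[
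\bar v\coloneqq\cR_z\big(e^{-\cdot\Lambda}x+\V(\one_{(0,s)}N_z(v))\big)\in\MR(0,T).
\]
By \eqref{eq:fixed}, $\bar v=v$ on $[0,s]$. Take $L,\delta$ from Lemma \ref{lem:nonlin} with $n=\|\bar v\|_{[T]}+1$, $K>\|\psi\|_2$ and $\eta=\frac1{4M_z}$. For $\varrho\in(0,1]$ and $J=(s,t)$, consider the complete metric space
\[
\mathcal Z\coloneqq\{u\in\MR(0,t):u=v\text{ on }[0,s],\ \|u-\bar v\|_{[t]}\leq\varrho\}
\]
and the map $\Gamma u\coloneqq\cR_z(e^{-\cdot\Lambda}x+\V N_z(u))$. For $u,\tilde u\in\mathcal Z$ we have $\Gamma u=v$ on $[0,s]$ and $N_z(u)=N_z(\tilde u)$ on $(0,s)$. Moreover,
\begin{align*}
\big\|h+\|u\|_{X_1}+\|\tilde u\|_{X_1}\big\|_{L^p_\kappa(J)}&\leq\|h\|_{L^p_\kappa(J)}+2\|\bar v\|_{L^p_\kappa(J;X_1)}+2\varrho,\\
\sup_J\|z-\tilde u\|_\Tr&\leq\sup_J\|\bar v(s)-\bar v\|_\Tr+\varrho.
\end{align*}
We can therefore fix $\varrho$ so small that, for all $t$ close to $s$, Lemma \ref{lem:nonlin} gives $\|\Gamma u-\Gamma\tilde u\|_{[t]}\leq\frac12\|u-\tilde u\|_{[t]}$ on $\mathcal Z$. Next, $\Gamma\bar v-\bar v=\cR_z\V(\one_JN_z(\bar v))$ on $[0,t]$. By Assumption \ref{ass:lin}(2), Lemma \ref{lem:CM} and dominated convergence, its norm tends to $0$ as $t\downarrow s$. Once it is at most $\varrho/2$, $\Gamma$ is a contraction of $\mathcal Z$. The fixed point is a solution on $[0,t]$.

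\emph{Step 2: blow-up criterion.} Let $T_*>0$ be the supremum of the times $t\leq T$ for which a solution on $[0,t]$ exists, and let $u$ be the resulting solution on $[0,T_*)$. If $\|u\|_{[t]}$ is unbounded, then $u$ is a path with lifetime $T_*$. Otherwise, \eqref{eq:growth} and monotone convergence show that
\[
\bar u\coloneqq e^{-\cdot\Lambda}x+\V\big(\one_{(0,T_*)}(\Lambda u-A(u)+B(u)\psi)\big)\in\MR(0,T).
\]
By \eqref{eq:mild}, $\bar u=u$ on $[0,T_*)$, so $\bar u$ is a solution on $[0,T_*]$. Step 1 forces $T_*=T$, and $\bar u$ is a path with lifetime $\infty$.
\end{proof}

\section{Proof of the large deviation principle}

\subsection{Weakly continuous dependence in the skeleton equation}
The following lemma converts stability on bounded sets into an estimate in $\MRb$.

\begin{lemma}\label{lem:compare}
Let $x\in X_\Tr$, $\varphi\in S_K$ and $n>\|x\|_\Tr$. Put $v\coloneqq u_x^\varphi$, $t_0\coloneqq\tau_n(v)$ and $g\coloneqq\one_{(0,t_0)}B(v)$. There is a constant $C$, depending only on $n$, $K$ and an upper bound for $M_{v(\cdot\wedge t_0)}$, such that the following holds. If $\psi\in S_K$, $\|w\|_{[T]}\leq1$, and $u$ is a path with lifetime that has data $(x,\psi,w)$ on $[0,\tau_{n+1}(u)]$, then
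\[
\sd(\hat u,\hat v)\leq\frac2n+C\big(\|w\|_{[T]}+\|\K_g(\psi-\varphi)\|_{[T]}\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:mild}, $v$ has data $(x,\psi,\K_g(\varphi-\psi))$ on $[0,t_0]$. Let $t\coloneqq t_0\wedge\tau_{n+1}(u)$. Proposition \ref{prop:stab} with $z=v(\cdot\wedge t_0)$ gives
\[
\|u-v\|_{[t]}\leq\mu\coloneqq C_1\big(\|w\|_{[T]}+\|\K_g(\psi-\varphi)\|_{[T]}\big).
\]
If $\mu\geq1$, then $\sd(\hat u,\hat v)\leq2\mu$. Suppose that $\mu<1$. Then $\|u\|_{[t]}<n+1$, so $t=t_0$. If $t_0=T$, neither path explodes and $\sd(\hat u,\hat v)\leq\mu$. If $t_0<T$, then $\|v\|_{[t_0]}=n$ and $\|u\|_{[t_0]}\geq n-1$, so $\sd(\hat u,\hat v)\leq\nu(\hat u)+\nu(\hat v)\leq\frac2n$.
\end{proof}

\begin{proposition}\label{prop:cont}
The map $(x,\psi)\mapsto\hat u^\psi_x$ is continuous from $X_\Tr\times(S_K,\mathrm{weak})$ to $\MRb$. The infimum defining $I_x(z)$ is attained when it is finite, and $\{I_x\leq s\}=\{\hat u_x^\psi:\|\psi\|_2^2\leq2s\}$ is compact.
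\end{proposition}
\begin{proof}
The space $(S_K,\mathrm{weak})$ is compact and metrizable. Let $x_k\to x$, and let $\psi_k\to\varphi$ weakly in $S_K$. The path $u_{x_k}^{\psi_k}$ has data $(x,\psi_k,e^{-\cdot\Lambda}(x_k-x))$. Since $\K_g$ is compact, Lemma \ref{lem:compare} gives $\limsup_k\sd(\hat u_{x_k}^{\psi_k},\hat u_x^\varphi)\leq\frac2n$ for every $n>\|x\|_\Tr$. This proves continuity. The remaining claims follow from weak compactness of $S_K$ and weak lower semicontinuity of the norm.
\end{proof}

From now on, $\X$ and $Y^\eps_x$ are as in Theorem \ref{th:main}.

\begin{proposition}\label{prop:robust}
For all $K,\delta>0$ there are $n>\sup_{x\in\X}\|x\|_\Tr$ and $\eta\in(0,1]$ with the following property. If $x\in\X$, $\psi\in S_K$, $\|w\|_{[T]}\leq\eta$, and $u$ is a path with lifetime that has data $(x,\psi,w)$ on $[0,\tau_{n+1}(u)]$, then $\sd(\hat u,\hat u_x^\psi)<\delta$.
\end{proposition}
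\begin{proof}
Fix $n>\sup_{x\in\X}\|x\|_\Tr$ with $\frac2n\leq\frac\delta2$. If maximal regularity is locally uniform, apply Lemma \ref{lem:compare} with $\varphi=\psi$. The constant $C$ is then independent of $x$ and $\psi$, and any $\eta\leq1$ with $C\eta<\frac\delta2$ works.

Let $\X$ be compact and suppose that no $\eta$ works. Then there are $x_k,\psi_k,w_k,u_k$ as in the statement with $\|w_k\|_{[T]}\to0$ and $\sd(\hat u_k,\hat u_{x_k}^{\psi_k})\geq\delta$. Along a subsequence, $x_k\to x\in\X$ and $\psi_k\to\varphi$ weakly. The path $u_k$ also has data $(x,\psi_k,w_k+e^{-\cdot\Lambda}(x_k-x))$, so Lemma \ref{lem:compare} gives $\limsup_k\sd(\hat u_k,\hat u_x^\varphi)\leq\frac\delta2$. But $\hat u_{x_k}^{\psi_k}\to\hat u_x^\varphi$ by Proposition \ref{prop:cont}, a contradiction.
\end{proof}

\subsection{Stochastic continuity criterion}

\begin{proposition}\label{prop:stoch}
For all $K,\delta>0$ there is a function $c$ with $\lim_{\eps\downarrow0}c(\eps)=0$ such that the following holds for all $x\in\X$ and $\eps\in(0,\eps_0)$. On the stochastic basis of $Y_x^\eps$, let $\Q$ be a probability measure equivalent to $\P$. Let $\Psi$ be a progressively measurable process with paths in $L^2(0,T;U)$ such that $W^\Q\coloneqq W-\eps^{-1/2}\int_0^\cdot\Psi\dd s$ is a cylindrical Brownian motion under $\Q$. Then
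\[
\Q\big(\|\Psi\|_2\leq K,\ \sd(\hat Y_x^\eps,\hat u_x^\Psi)\geq\delta\big)\leq c(\eps).
\]
\end{proposition}
\begin{proof}
Take $n,\eta$ from Proposition \ref{prop:robust}. Write $Y\coloneqq Y^\eps_x$, $\tau\coloneqq\tau_{n+1}(Y)$ and $g\coloneqq\one_{[0,\tau]}B(Y)$. By \eqref{eq:growth}, $\|g\|_{L^p_\kappa(0,T;\gamma)}\leq C'_{n+1}$ a.s. Assumption \ref{ass:lin}(1), applied under $\Q$, gives a process $w_1$ with
\[
\cJ w_1=\sqrt\eps\int_0^\cdot g\dd W^\Q,\qquad\E_\Q\|w_1\|_{[T]}\leq C_\Lambda C'_{n+1}\sqrt\eps.
\]
Put $w_2\coloneqq\V(\one_{[0,\tau]}\tilde A_\eps(Y))$. By Assumptions \ref{ass:lin}(2) and \ref{ass:coef}(4), a.s.\ $\|w_2\|_{[T]}\leq Cc_{n+1}(\eps)$, where $C$ depends only on $n$ and the data in the assumptions. Furthermore, a.s.
\[
\sqrt\eps\int_0^\cdot g\dd W=\sqrt\eps\int_0^\cdot g\dd W^\Q+\int_0^\cdot g\Psi\dd s.
\]
Indeed, this is clear for elementary integrands. It extends by approximation in $L^0(\Omega;L^2(0,T;\gamma))$, because $\P$ and $\Q$ define the same convergence in probability.

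Consequently, for almost every sample, $Y$ has data $(x,\Psi,w_1+w_2)$ on $[0,\tau]$. By Proposition \ref{prop:robust}, the event in question is contained in $\{\|w_1+w_2\|_{[T]}>\eta\}$ up to a null set. Markov's inequality gives the claim with $c(\eps)\coloneqq\eta^{-1}(C_\Lambda C_{n+1}'\sqrt\eps+Cc_{n+1}(\eps))$.
\end{proof}

\subsection{Change of measure}
The next lemma is a form of F\"ollmer's entropy bound \cite{Fo85}. We give L\'eonard's proof \cite{Le12}, since it works for an arbitrary filtration.

\begin{lemma}\label{lem:follmer}
On a stochastic basis, let $\Q$ be a probability measure equivalent to $\P$ with $\frac{\mathrm d\Q}{\mathrm d\P}\leq e^\Theta$, where $\Theta\geq0$. Then there is a progressively measurable process $\vartheta$ with $\E_\Q\|\vartheta\|_2^2\leq2\Theta$ such that $W-\int_0^\cdot\vartheta\dd s$ is a cylindrical Brownian motion under $\Q$.
\end{lemma}
\begin{proof}
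For bounded progressively measurable $U$-valued $\phi$, put $\ell(\phi)\coloneqq\E_\Q\int_0^T(\phi,\mathrm dW)_U$. For $\lambda\in\R$ let $\zeta\coloneqq\lambda\int_0^T(\phi,\mathrm dW)_U-\frac{\lambda^2}2\|\phi\|_2^2$. By Jensen's inequality,
\[
\lambda\ell(\phi)-\tfrac{\lambda^2}2\E_\Q\|\phi\|_2^2=\E_\Q\zeta\leq\log\E_\Q e^\zeta\leq\Theta+\log\E_\P e^\zeta\leq\Theta.
\]
Optimizing over $\lambda$ gives $|\ell(\phi)|^2\leq2\Theta\,\E_\Q\|\phi\|_2^2$. By the Riesz representation theorem, $\ell(\phi)=\E_\Q\int_0^T(\phi,\vartheta)_U\dd s$ for a progressively measurable $\vartheta$ with $\E_\Q\|\vartheta\|_2^2\leq2\Theta$.

Take $\phi=\one_{(s,t]}\one_Ee$ with $E\in\F_s$ and $e\in U$. This shows that $W(t)e-\int_0^t(\vartheta,e)_U\dd s$ is a continuous $\Q$-martingale. These martingales have the same covariations as under $\P$, and L\'evy's characterization completes the proof.
\end{proof}

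\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
The sublevel sets of $I_x$ are compact by Proposition \ref{prop:cont}. For fixed $x$, the LDP is then equivalent to \eqref{eq:lower} and \eqref{eq:upper} with $\X=\{x\}$; see \cite[Chap.~3, Th.~3.3]{FW12}. So it suffices to prove these two bounds. Fix $s_0,\delta>0$, put $K\coloneqq\sqrt{2s_0}$ and take $c$ from Proposition \ref{prop:stoch}.

\emph{Lower bound.} Let $x\in\X$ and $I_x(z)\leq s_0$. Choose $\psi\in S_K$ with $z=\hat u_x^\psi$ and $\frac12\|\psi\|_2^2=I_x(z)$. By Girsanov's theorem, there is an equivalent measure $\Q$ under which $W^\Q=W-\eps^{-1/2}\int_0^\cdot\psi\dd s$ is a cylindrical Brownian motion, and
\[
\frac{\mathrm d\P}{\mathrm d\Q}=\exp\Big(-\frac\xi{\sqrt\eps}-\frac{I_x(z)}\eps\Big),\qquad\xi\coloneqq\int_0^T(\psi,\mathrm dW^\Q)_U.
\]
Chebyshev's inequality gives $\Q(\xi>2K)\leq\frac14$. If $c(\eps)\leq\frac14$, the event $\{\sd(\hat Y^\eps_x,z)<\delta,\ \xi\leq2K\}$ therefore has $\Q$-probability at least $\frac12$. Hence
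\[
\eps\log\P\big(\sd(\hat Y_x^\eps,z)<\delta\big)+I_x(z)\geq-2K\sqrt\eps-\eps\log2,
\]
which proves \eqref{eq:lower}.

\emph{Upper bound.} Fix $\lambda\in(0,s_0)$, put $\beta\coloneqq\frac\lambda{2s_0}$, and let $\eps$ be so small that $c(\eps)<\beta$. We claim that for all $x\in\X$ and $s\in[0,s_0]$, the event $E\coloneqq\{\sd(\hat Y^\eps_x,\{I_x\leq s\})\geq\delta\}$ satisfies $\P(E)\leq e^{-(s-\lambda)/\eps}$. Since $\lambda$ is arbitrary, this gives \eqref{eq:upper}.

Suppose that $\P(E)>e^{-(s-\lambda)/\eps}$. Then $s>\lambda$. The probability measure
\[
\Q\coloneqq\beta\,\P+(1-\beta)\,\P(\,\cdot\mid E)
\]
has a density between $\beta$ and $1/\P(E)\leq e^{(s-\lambda)/\eps}$. Take $\vartheta$ from Lemma \ref{lem:follmer} and put $\Psi\coloneqq\sqrt\eps\,\vartheta$. Then $\E_\Q\|\Psi\|_2^2\leq2(s-\lambda)$, so
\[
\Q(\|\Psi\|_2^2>2s)\leq1-\frac\lambda s\leq1-2\beta.
\]
Since $\Q(E)\geq1-\beta$, the event $E\cap\{\|\Psi\|_2^2\leq2s\}$ has $\Q$-probability at least $\beta$. On this event, $\|\Psi\|_2\leq K$ and $I_x(\hat u_x^\Psi)\leq s$, so that $\sd(\hat Y^\eps_x,\hat u^\Psi_x)\geq\delta$. Proposition \ref{prop:stoch} now gives $\beta\leq c(\eps)$, a contradiction.
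\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
(1): The set $\{z:\|z\|_{[T]}>n\}$ is an open neighbourhood of $\partial$, so each limit inferior is at least $-I_x(\partial)$. The closed sets $C_n\coloneqq\{z:\|z\|_{[T]}\geq n\}$ decrease to $\{\partial\}$. Since $I_x$ has compact sublevel sets, $\inf_{C_n}I_x\uparrow I_x(\partial)$. This proves the formula. The last claim holds because the infimum defining $I_x(\partial)$ is attained when finite.

(2): Suppose that no $u_x^\psi$ explodes, that is, $I_x(\partial)=\infty$. Then the sublevel sets of $I_x$ are compact, hence bounded, subsets of $\MR(0,T)$. Open subsets of $\MR(0,T)$ are open in $\MRb$, and $C\cup\{\partial\}$ is closed in $\MRb$ if $C$ is closed in $\MR(0,T)$. So the LDP on $\MR(0,T)$ holds with rate function $I_x$.

Conversely, suppose that it holds with some rate function $I'$. The sublevel sets of $I'$ are bounded, so $\inf\{I'(z):\|z\|_{[T]}\geq n\}\to\infty$. By the upper bound, the double limits in (1) equal $-\infty$. Hence $I_x(\partial)=\infty$.

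(3): Let $R$ be a bound for the norms of all elements of $\bigcup_{x\in\X}\{I_x\leq s_0\}$. For such an element $z$ and $\delta\leq\frac1{1+R}$, we have $\sd(u,z)<\delta$ if and only if $\|u-z\|_{[T]}<\delta$. The bounds for small $\delta$ imply those for all $\delta$.
\end{proof}

\section{Applications}\label{sec:appl}

In both applications $U=\ell^2$, $m=0$, $A_0=-\Delta$, $\Lambda=1-\Delta$ and $\tilde A_\eps=0$. By Remark \ref{rem:Hinfty}, Assumptions \ref{ass:lin} and \ref{ass:coef}(2) hold, with locally uniform maximal regularity. We use that $\gamma(\ell^2,L^q)=L^q(\ell^2)$. For small $\eps$, we let $Y_x^\eps$ be the maximal solution from Remark \ref{rem:existence}.

\subsection{LDP for Navier--Stokes equations in critical spaces}
Let $d\geq3$, let $\mathcal O$ be $\R^d$ or $\T^d$, and let $\Pi$ be the Helmholtz projection. Consider
\begin{equation}\label{eq:NS}
\dd Y=\big(\Delta Y-\Pi\operatorname{div}(Y\otimes Y)\big)\dd t+\sqrt\eps\sum_{k\geq1}\Pi\big[(b_k\cdot\nabla)Y+g_k(\cdot,Y)\big]\dd W^k.
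\end{equation}
We assume that $b\in L^\infty(\mathcal O;\ell^2(\R^d))$, and that $g\colon\mathcal O\times\R^d\to\ell^2(\R^d)$ is measurable and uniformly Lipschitz in its second variable, with $g(\cdot,0)\in L^q(\mathcal O;\ell^2(\R^d))$. The exponents satisfy
\[
q\geq2,\qquad\tfrac d2<q<d,\qquad\tfrac1p\leq1-\tfrac d{2q},\qquad\kappa\coloneqq p\big(1-\tfrac d{2q}\big)-1,
\]
so that $p>2$ and $\kappa\in[0,\frac p2-1)$. Write $\mathbb H$ and $\mathbb B$ for the divergence-free Bessel potential and Besov spaces. With $X_0=\mathbb H^{-1,q}$ and $X_1=\mathbb H^{1,q}$, the trace space is the critical space $X_\Tr=\mathbb B^{d/q-1}_{q,p}$.

\begin{theorem}
The maximal solutions to \eqref{eq:NS} satisfy the LDP on $\MRb$, where
\[
\MR(0,T)=C([0,T];\mathbb B^{d/q-1}_{q,p})\cap L^p_\kappa(0,T;\mathbb H^{1,q}),
\]
uniformly over bounded subsets of $\mathbb B^{d/q-1}_{q,p}$. If the deterministic Navier--Stokes solution with initial value $x$ belongs to $\MR(0,T)$, then $I_x(\partial)>0$, and for every $c<I_x(\partial)$ and all small $\eps$,
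\[
\P(Y^\eps_x\text{ explodes by time }T)\leq e^{-c/\eps}.
\]
\end{theorem}
\begin{proof}
Let $F_0(u)\coloneqq-\Pi\operatorname{div}(u\otimes u)$ and $\beta\coloneqq\frac12+\frac d{4q}<1$. Since $X_\beta=\mathbb H^{d/(2q),q}\into L^{2q}$, we have
\[
\|F_0(u)-F_0(v)\|_{X_0}\leq C\big(\|u\|_{X_\beta}+\|v\|_{X_\beta}\big)\|u-v\|_{X_\beta}.
\]
As $\theta(\beta)=\frac12$, this is \eqref{eq:crit} with $\rho=\mu=1$. Moreover, $X_{1/2}=\mathbb H^{0,q}$ and $\|B(u)-B(v)\|_\gamma\leq C\|u-v\|_{X_1}$. Thus Assumption \ref{ass:coef} holds, and Theorem \ref{th:main} and Corollary \ref{cor:iff}(1) apply.
\end{proof}

\subsection{LDP for reaction-diffusion equations with gradient noise}
On $\T^d$, $d\geq1$, consider the scalar equation
\begin{equation}\label{eq:RD}
\dd Y=\big(\Delta Y+f(Y)\big)\dd t+\sqrt\eps\sum_{k\geq1}\big(b_k\cdot\nabla Y+g_k(Y)\big)\dd W^k,
\end{equation}
where $b\in L^\infty(\T^d;\ell^2(\R^d))$, and $f\colon\R\to\R$ and $g\colon\R\to\ell^2$ are locally Lipschitz. We impose no growth condition. Take $q\in[2,\infty)$ and $p\in(2,\infty)$ with $\frac2p+\frac dq<1$, and let $\kappa=0$, $X_0=H^{-1,q}$ and $X_1=H^{1,q}$. Then $X_\Tr=B^{1-2/p}_{q,p}$ embeds into a H\"older space. So $u\mapsto f(u)\in X_0$ and $u\mapsto g(u)\in\gamma$ are Lipschitz on bounded subsets of $X_\Tr$. Hence Assumption \ref{ass:coef} holds and Theorem \ref{th:main} applies.

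\begin{theorem}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $x\in B^{1-2/p}_{q,p}$, the maximal solutions to \eqref{eq:RD} satisfy the LDP on $C([0,T];B^{1-2/p}_{q,p})\cap L^p(0,T;H^{1,q})$.
\item For all $y(0)\in\R$ and $\psi\in L^2(0,T;\ell^2)$, the ODE $y'=f(y)+(g(y),\psi)_{\ell^2}$ has a solution on $[0,T]$.
\end{enumerate}
In this case the LDP is uniform over bounded subsets of $B^{1-2/p}_{q,p}$ for the norm distance.
\end{theorem}

By Gronwall's inequality, (ii) holds if $yf(y)+\lambda\|g(y)\|_{\ell^2}^2\leq C(1+y^2)$ for some $\lambda>0$. This includes Allen--Cahn nonlinearities of any odd degree. By Osgood's criterion, (ii) also holds in the non-coercive case $|f(y)|+\|g(y)\|_{\ell^2}\leq C(1+|y|)\log(2+|y|)$.

\begin{proof}
Solutions to the ODE are spatially constant solutions to the skeleton equation. So (i) implies (ii) by uniqueness and Corollary \ref{cor:iff}(2).

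Assume (ii). Let $\X$ be bounded, let $x\in\X$ and $\psi\in S_K$, and let $t\leq T$ be less than the lifetime of $u\coloneqq u_x^\psi$. By Corollary \ref{cor:iff}(2) and (3), it suffices to bound $\|u\|_{[t]}$ by a constant depending only on $\X$ and $K$.

Let $y_\pm$ solve the ODE with the same control $\psi$ and with $y_\pm(0)=\pm\sup_{x'\in\X}\|x'\|_\infty$. By Proposition \ref{prop:cont}, $y_\pm$ are bounded uniformly in $\psi\in S_K$. On $[0,t]$, the functions $u$ and $y_+$ take values in a bounded interval, on which $f$ and $g$ are Lipschitz with some constant $\ell$. The difference $v\coloneqq u-y_+$ lies in $L^2(0,t;H^1)\cap C([0,t];L^2)$, and $v'\in L^2(0,t;H^{-1})+L^1(0,t;L^2)$. After mollifying in space, we may test its equation with the positive part $v^+$. This gives
\[
\tfrac12\tfrac{\mathrm d}{\mathrm ds}\|v^+\|_{L^2}^2+\|\nabla v^+\|_{L^2}^2\leq\ell\big(1+\|\psi\|_{\ell^2}\big)\|v^+\|_{L^2}^2+\|b\|_\infty\|\psi\|_{\ell^2}\|\nabla v^+\|_{L^2}\|v^+\|_{L^2}.
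\]
Since $v^+(0)=0$, the inequalities of Young and Gronwall yield $v^+=0$. In the same way $u\geq y_-$. Thus $\sup|u|$ is bounded in terms of $\X$ and $K$.

Put $B_0u\coloneqq(b_k\cdot\nabla u)_k$. By \eqref{eq:mild}, on $[0,t]$ we have
\[
u=e^{-\cdot\Lambda}x+\V(u+f(u))+\K_{g(u)}\psi+\K_{B_0u}\psi.
\]
The sum of the first three terms has norm at most $C=C(\X,K)$. Let $c\coloneqq C_\Lambda\|B_0\|_{\calL(X_1,\gamma)}$, and split $[0,t]$ into at most $1+4c^2K^2$ intervals $(s_k,s_{k+1})$ on which $c\|\psi\|_{L^2(s_k,s_{k+1};\ell^2)}\leq\frac12$. Lemma \ref{lem:CM} gives
\[
\|u\|_{[s_{k+1}]}\leq C+cK\|u\|_{[s_k]}+\tfrac12\|u\|_{[s_{k+1}]},
\]
where the middle term is absent for $k=0$. Iteration gives the required bound.
\end{proof}

\appendix
\section{Critical nonlinearities and the variational setting}\label{app}

\begin{lemma}\label{lem:crit}
Let $N$ satisfy \eqref{eq:crit}, let $\|u\|_\Tr,\|v\|_\Tr\leq n$ and let $a\geq1+\|u\|_{X_1}+\|v\|_{X_1}$. Then
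\[
\|N(u)-N(v)\|_Z\leq a^{\mu-1}\big(\eta\|u-v\|_{X_1}+C_{n,\eta}\,a\|u-v\|_\Tr\big)
\]
for some $\eta$ depending on $n$. If all $\beta_j<1$, this holds for every $\eta>0$.
\end{lemma}
\begin{proof}
Let $\theta\coloneqq\theta(\beta_j)$. If $\beta_j<1$, reiteration gives $(X_\Tr,X_1)_{\theta,1}=(X_0,X_1)_{\beta_j,1}\into X_{\beta_j}$. Hence $\|y\|_{X_{\beta_j}}\leq C\|y\|_\Tr^{1-\theta}\|y\|_{X_1}^\theta$, and this is trivial if $\beta_j=1$. Since $\rho_j\theta\leq\mu-\theta$ and $a\geq1$, the $j$-th term in \eqref{eq:crit} is at most a constant depending on $n$ times
\[
a^{\mu-\theta}\|u-v\|_{X_1}^\theta\|u-v\|_\Tr^{1-\theta}=a^{\mu-1}\|u-v\|_{X_1}^\theta\big(a\|u-v\|_\Tr\big)^{1-\theta}.
\]
If $\theta<1$, apply Young's inequality.
\end{proof}

We recall \cite[Ass.~2.1]{Th25}. Let $(V,H,V^*)$ be a Gelfand triple of separable Hilbert spaces and $V_\beta=[V^*,V]_\beta$. The coefficients are measurable and have the form
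\[
A(t,v)=A_0(t,v)v-\sum_i\big(\hat F_i(t,v)+\hat f_i(t)\big),\qquad B(t,v)=B_0(t,v)v+G(t,v)+g(t).
\]
The following conditions hold uniformly for $t\in[0,T]$ and on bounded subsets of $H$.
\begin{itemize}[label=$-$]
\item $A_0(t,\cdot)$ and $B_0(t,\cdot)$ are bounded and Lipschitz for the $H$-norm, with values in $\calL(V,V^*)$ and $\calL(V,\calL_2(U,H))$, respectively.
\item $\langle A_0(t,u)v,v\rangle-\frac12\|B_0(t,u)v\|^2_{\calL_2(U,H)}\geq\theta_n\|v\|_V^2-M_n\|v\|_H^2$ for $\|u\|_H\leq n$, with $\theta_n>0$.
\item $G(t,0)$ is bounded, $G$ satisfies the estimate in \eqref{eq:crit} with $\beta_j\in(\frac12,1)$ and $(1+\rho_j)(2\beta_j-1)\leq1$, and $g\in L^2(0,T;\calL_2(U,H))$.
\item $\hat F_i$ takes values in $V_{\alpha_i}$ for some $\alpha_i\in[0,\frac12]$, and $\hat F_i(t,0)$ is bounded there. It satisfies the estimate in \eqref{eq:crit} with $\rho>0$, $\beta\in(\frac12,1]$ and $(1+\rho)(2\beta-1)\leq1+2\alpha_i$. Finally, $\hat f_i\in L^{2/(1+2\alpha_i)}(0,T;V_{\alpha_i})$.
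\end{itemize}
The case where all $\alpha_i=0$ corresponds to \cite[Ass.~2.2]{TV24}. The bounds on $A_0$ and $B_0$ are stated in those papers for arguments in $V$. Only such arguments occur in the equations, and we pass to the continuous extensions to $H$.

\begin{proof}[Proof of Corollary \ref{cor:var}]
Take $X_0=V^*$, $X_1=V$, $p=2$ and $\kappa=0$. Then $X_\Tr=X_{1/2}=H$, $\gamma=\calL_2(U,H)$ and $\theta(\beta)=2\beta-1$. The operator $\Lambda v\coloneqq(v,\cdot)_V$ is positive and self-adjoint on $V^*$ with domain $V$. Assumption \ref{ass:lin}(1) is the classical linear variational theory, see \cite[Chap.~4]{LR15}.

By \cite[Th.~3.4]{TV24}, a bounded measurable family of operators in $\calL(V,V^*)$ with lower bound $\theta\|v\|_V^2-M\|v\|_H^2$ has a solution operator that is bounded from $L^2(0,t;V^*)+L^1(0,t;H)$ to $\MR(0,t)$, with unique solutions and a norm depending only on $\theta$, $M$ and $T$. Applied to $A_0(\cdot,z)$, this gives Assumption \ref{ass:coef}(2) locally uniformly. Applied to $\Lambda$, it shows that $\V$ is bounded on
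\[
L^{2/(1+2\alpha)}(0,T;V_\alpha)=[L^2(0,T;V^*),L^1(0,T;H)]_{2\alpha},\qquad\alpha\in[0,\tfrac12],
\]
as observed in \cite[\S3.1]{Th25}. So Assumption \ref{ass:lin}(2) holds with the pairs $(Z_i,r_i)=(V_{\alpha_i},\frac2{1+2\alpha_i})$ for $\alpha_i>0$.

Let $F_0$ be the sum of the terms $\hat F_i+\hat f_i$ with $\alpha_i=0$; their exponents satisfy $\beta<1$. Let the remaining terms be the $F_i$, $i\geq1$. Lemma \ref{lem:crit} with $\mu=p/r_i=1+2\alpha_i$ gives their estimates in Assumption \ref{ass:coef}(3). The estimate for $B$ follows from Lemma \ref{lem:crit} applied to $G$ and from
\[
B_0(u)u-B_0(v)v=B_0(u)(u-v)+\big(B_0(u)-B_0(v)\big)v.
\]
For $h$ we take a large multiple of $1+\|g\|_{\calL_2(U,H)}+\sum_i\|\hat f_i\|_{V_{\alpha_i}}^{1/(1+2\alpha_i)}\in L^2(0,T)$.

Hypothesis (II) bounds $\|u_x^\psi\|_{[t]}$ uniformly for $t$ below the lifetime, so it excludes explosion, and Corollary \ref{cor:iff}(2) applies. Finally, suppose that $(A,B)$ is coercive, that is,
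\[
\langle A(t,v),v\rangle-\tfrac12\|B(t,v)\|^2_{\calL_2(U,H)}\geq\theta\|v\|_V^2-M\|v\|_H^2-|\phi(t)|^2
\]
with $\theta>0$ and $\phi\in L^2(0,T)$. The energy estimate in the proof of \cite[Th.~3.16]{TV24}, which uses only this inequality, gives
\[
\|u_x^\psi\|_{[t]}\leq C\big(\|x\|_H+\|\phi\|_{L^2(0,T)}\big)\exp\big(MT+\tfrac12\|\psi\|_2^2\big).
\]
Hence Corollary \ref{cor:iff}(3) applies.
\end{proof}

\end{document}
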